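\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zh}{\widehat{\mathbf{Z}}}
\newcommand{\Af}{\mathbf{A}_f}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Eis}{{}_c\mathrm{Eis}}
\newcommand{\cZ}{{}_c\mathcal{Z}}
\newcommand{\et}{\text{\rm\'et}}
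\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the norm relations for $\GU(2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cauchi showed that the push-forwards of Faltings' Eisenstein classes from $\GSp_4$ to $\GU(2,2)$ form a trace compatible family in two variables. We deduce this from one observation in linear algebra: the real and imaginary parts of a normalised isotropic pair of vectors form a symplectic basis. The proof is the same at split, inert and ramified primes, and it gives the relations for a larger range of levels.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation.}
Siegel units are compatible under norm maps in the tower of modular curves. This property is the origin of the Euler system of Kato (\cite{kato}) and of the Beilinson--Flach Euler system (\cite{KLZ}). Faltings constructed \'etale analogues of Siegel units on the Shimura varieties of $\GSp_{2g}$ (\cite{faltings}). In \cite{cauchi}, Cauchi pushed the classes for $g=2$ forward to the Shimura variety of $\GU(2,2)$, and proved that the resulting classes are trace compatible in a tower of levels with two parameters. The difficult relation is the one in the second parameter, which involves a Hecke operator $\mathcal U_p$.

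We know of two approaches to it. Both follow \cite[Theorem 5.4.1]{KLZ} in reducing it to the assertion that a certain square of Shimura varieties is Cartesian, and the work lies in proving this assertion. Cauchi does so by listing coset representatives and solving systems of congruences, separately for split and inert $p$, to find that two indices are both $p^{10}$ (\cite[Appendix A]{cauchi}). Loeffler later gave a general criterion for relations of this type (\cite[\S\S 4.3--4.5]{loeffler}), which is the simplest method known to us. To apply it here, one has to check that the mira-Klingen subgroup of $\GSp_4$ has an open orbit on the flag scheme of $\GU(2,2)$ over $\Z_p$, and to determine the stabiliser. The criterion is itself proved by means of Iwahori decompositions and the lifting of $\Z_p$-points along the orbit map. It is formulated for groups which are reductive over $\Z_p$, and for a tower with one parameter.

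\subsection{Main results.}
In this article we give a direct proof of Cauchi's relations. Fix a prime $p$ and an auxiliary integer $c>1$ prime to $p$. For $N>1$ prime to $c$, let
\[ \Eis^g_N\in H^{2g-1}_{\et}(Y_{\GSp_{2g}}(U_N),\Z_p(g)) \]
be Faltings' class. Here $U_N$ is defined by a fixed neat level at some auxiliary primes and by the condition that the last row is $(0,\dots,0,1)$ modulo $N$. The starting point is the following.

\begin{thma}[Proposition \ref{distribution}]\label{thmA}
Let $\ell\nmid c$ be a prime other than the auxiliary ones, and let $\pi_\ell\colon Y_{\GSp_{2g}}(U_{N\ell})\to Y_{\GSp_{2g}}(U_N)$ be the projection. Then
\[ \Tr_{\pi_\ell}(\Eis^g_{N\ell})=\begin{cases}\Eis^g_N&\text{if }\ell\mid N,\\ (1-\langle r\rangle^*)\,\Eis^g_N&\text{if }\ell\nmid N,\end{cases} \]
where $r\ell\equiv1 \pmod N$ and $\langle r\rangle$ multiplies the level structure by the scalar $r$.
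\end{thma}

Now let $G=\GU(2,2)$ be attached to an imaginary quadratic field $F$. Pushing $\Eis^2_N$ forward along the embedding $\GSp_4\hookrightarrow G$, translated by a suitable $u\in G(\Af)$, gives Cauchi's classes
\[ \cZ_{N,M,u}\in H^5_{\et}(Y_G(V_{N,M}),\Z_p(3)). \]
Their definition is recalled in \S\ref{perturb}.

\begin{thma}[Theorem \ref{main}]\label{thmB}
There is an explicit $u\in G(\Af)$, independent of $N$ and $M$, with the following properties. Put $n=v_p(N)$ and $m=v_p(M)$.
\begin{enumerate}
\item Suppose that $n\ge m$, and let $\pi_p\colon Y_G(V_{Np,M})\to Y_G(V_{N,M})$ be the projection. Then
\[ \Tr_{\pi_p}(\cZ_{Np,M,u})=\begin{cases}\cZ_{N,M,u}&\text{if }p\mid N,\\ (1-\langle r\rangle^*)\,\cZ_{N,M,u}&\text{if }p\nmid NM,\end{cases} \]
where $rp\equiv 1\pmod N$.
\item Suppose that $n>m\ge1$. Let $f_p\colon Y_G(V_{N,Mp})\to Y_G(V_{N,M})$ be right translation by $\eta_p=\diag(p^3,p^2,p,1)$, and let $\mathcal U_p$ be the corresponding Hecke operator. Then
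\[ \Tr_{f_p}(\cZ_{N,Mp,u})=\mathcal U_p\cdot\cZ_{N,M,u}. \]
\end{enumerate}
\end{thma}

In \cite{cauchi}, part (1) is proved for $m=0$, and both parts are proved when $m\geq 1$, $n\ge 3m+3$ and $p$ is unramified in $F$. We use the same level groups and the same classes, and we make no assumption on $p$.

The idea of the proof is the following. Write $\OO_F=\Z[\tau]$. The last two columns of $u_p$ are
\[ w_3=e_3+\bar\tau e_1,\qquad w_4=e_4+\tau e_2 . \]
A matrix $h$ with entries in $\Z_p$ can take arbitrary values on $w_3$ and $w_4$: its four columns are the ``real and imaginary parts'' of these two values. So, given $x$ in the level group, we simply \emph{define} $h$ by asking that $hu_p$ and $u_px$ have the same last two columns, after rescaling one of them. Then $h$ is symplectic, and $u_p^{-1}hu_p$ differs from $x$ by a lower triangular matrix. This gives the Cartesian square. No index, orbit or stabiliser has to be computed, and neither an Iwahori decomposition nor a lifting argument is needed.

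Our contribution is this local argument (Lemma \ref{key} and Appendix \ref{app}). The other ingredients are known, and we prove them again so that no result of \cite{cauchi} or \cite{loeffler} is used. The construction in \S\ref{construction} is due to Faltings. Theorem \ref{thmA} is proved by the method of \cite[Lemma 2.3.1]{scholl}, as it is in \cite{cauchi}; see \cite{shah} for adelic distribution relations in any genus. The passage from a Cartesian square to a Hecke relation comes from \cite{KLZ}, and the matrix $u_p$ is the one which Cauchi uses at inert primes. Lemma \ref{key} is an integral variant of the classical identification of a symplectic $4$-space with a plane over $F$, which underlies the embedding $\GL_{2,F}^*\hookrightarrow\GSp_4$ (e.g.\ \cite{PS}).

\subsection{Structure of the paper.}
In \S\ref{prelim} we list the standard facts that we use. In \S\ref{eis} we construct Faltings' classes and prove Theorem \ref{thmA}. The unitary group and the lemma on isotropic pairs are the subject of \S\ref{unitary}. In \S\ref{classes} we deduce Theorem \ref{thmB} from a local proposition, which is proved in Appendix \ref{app}.

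\section{Preliminaries}\label{prelim}

\subsection{Symplectic groups}
Let $J=\left(\begin{smallmatrix}0&I'\\-I'&0\end{smallmatrix}\right)$, where $I'$ is the $g\times g$ matrix with ones on the anti-diagonal and zeros elsewhere. Put $\omega(v,v')=v^tJv'$ for column vectors $v,v'$. The groups of isometries and of similitudes of $\omega$ are $\Sp_{2g}$ and $\GSp_{2g}$. We write $e_1,\dots,e_{2g}$ for the standard column vectors and $\eps$ for the row vector $(0,\dots,0,1)$, so that $\eps h$ is the last row of a matrix $h$. Set
\[ U_1(N)=\{h\in\GSp_{2g}(\Zh):\ \eps h\equiv\eps \bmod N\}. \]

\subsection{Symplectic Shimura varieties}\label{siegel}
We refer to \cite[\S4]{deligne} and \cite[\S\S5--6]{milne} for the following. For a neat open subgroup $U\subset\GSp_{2g}(\Zh)$, the Shimura variety $Y_{\GSp_{2g}}(U)$ is smooth and quasi-projective over $\Q$, and the limit of the varieties of smaller level is a $U$-torsor over it. It carries a universal abelian scheme $\Am$ of relative dimension $g$, compatibly with change of $U$.

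We normalise the moduli interpretation so that the torsion of $\Am$ is the \'etale sheaf attached to the $U$-module $(\Q/\Z)^{2g}$ of row vectors. Thus, as in \cite{kato} and \cite{cauchi}, a level $U_1(N)$ structure is a point of exact order $N$: for $U\subset U_1(N)$, the invariant vector $\eps/N$ defines a section $P_N$ of $\Am$. For $r\in\Zh^\times$, multiplication of the level structure by $r$ is given by the action of a scalar matrix. We denote this action by $\langle r\rangle$. It pulls $(\Am,P_N)$ back to $(\Am,rP_N)$.

\subsection{Continuous \'etale cohomology}\label{cohomology}
All cohomology groups are continuous \'etale cohomology groups of smooth $\Q$-varieties (\cite{jannsen}, \cite{ekedahl}). We use the Gysin sequence and the Leray spectral sequence. We also use that a finite morphism $f\colon X\to Y$, with $\dim Y-\dim X=d$, has a push-forward
\[ f_*\colon H^i_{\et}(X,\Z_p(j))\longrightarrow H^{i+2d}_{\et}(Y,\Z_p(j+d)), \]
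which is compatible with composition and with \'etale base change. If $f$ is \'etale, this is the trace map $\Tr_f$, and it commutes with any base change.

\section{Eisenstein classes for abelian schemes}\label{eis}

\subsection{Faltings' classes}\label{construction}
Let $\pi\colon A\to S$ be an abelian scheme of relative dimension $g$ over a smooth $\Q$-variety. Consider the Gysin sequence
\[ H^{2g-1}_{\et}(A,\Z_p(g))\to H^{2g-1}_{\et}(A\smallsetminus A[c],\Z_p(g))\xrightarrow{\rm res}H^0_{\et}(A[c],\Z_p)\xrightarrow{\rm cl}H^{2g}_{\et}(A,\Z_p(g)). \]
For $k$ prime to $c$, the traces $\Tr_k$ of multiplication by $k$ are commuting endomorphisms of this sequence; on the second term one first restricts to $A\smallsetminus A[kc]$. They fix the cycle $D_c=c^{2g}(0)-A[c]$, which has degree zero on each fibre. Fix an integer $a>1$ prime to $cp$, and put
\[ \Phi=\prod_{i=1}^{2g}(\Tr_a-a^i),\qquad \kappa=\prod_{i=1}^{2g}(1-a^i). \]

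\begin{lemma}[cf.\ {\cite[\S3]{faltings}}]\label{faltingsclass}
There is a class $y$ with residue $\kappa D_c$, and ${}_cz=\Phi(y)$ does not depend on its choice. The class ${}_cz$ is compatible with base change in $S$, and $\Tr_k({}_cz)={}_cz$ for all $k$ prime to $c$.
\end{lemma}

\begin{proof}
On $R^i\pi_*\Z_p$ we have $[a]^*=a^i$ and $\Tr_a\circ[a]^*=a^{2g}$, hence $\Tr_a=a^{2g-i}$. By the Leray spectral sequence, $\Phi$ kills $H^{2g-1}_{\et}(A,\Z_p(g))$, and it kills the kernel of the fibrewise degree map $H^{2g}_{\et}(A,\Z_p(g))\to H^0_{\et}(S,\Z_p)$. The second fact gives ${\rm cl}(\kappa D_c)=\Phi({\rm cl}(D_c))=0$, so $y$ exists. The first shows that $\Phi(y)$ is independent of $y$. The remaining claims follow from this independence, since $\Tr_k(y)$ and every base change of $y$ again have residue $\kappa D_c$.
\end{proof}

Thus ${}_cz$ is the canonical lift of $\kappa^2D_c$ used in \cite[\S3.2]{cauchi}, where our $a$ is called $m$. We omit $a$ from the notation.

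\begin{definition}
Let $N>1$ be prime to $c$, and let $U\subset U_1(N)$ be neat and open. The section $P_N$ avoids $\Am[c]$, and we set
\[ \Eis^g_N=P_N^*({}_cz)\in H^{2g-1}_{\et}(Y_{\GSp_{2g}}(U),\Z_p(g)). \]
\end{definition}

By Lemma \ref{faltingsclass}, for fixed $N$ these classes are compatible with pull-back as $U$ shrinks.

\subsection{Compatibility in the mira-Klingen tower}
Theorem \ref{thmA} is the case $U=U_N$ of the following.

\begin{proposition}\label{distribution}
Let $N$ and $U$ be as above, and let $\ell\nmid c$ be a prime such that $U_1(N)=U_1(N\ell)\cdot U$. Let $\pi_\ell$ be the projection from level $U\cap U_1(N\ell)$ to level $U$. Then
\[ \Tr_{\pi_\ell}(\Eis^g_{N\ell})=\begin{cases}\Eis^g_N&\text{if }\ell\mid N,\\ (1-\langle r\rangle^*)\,\Eis^g_N&\text{if }\ell\nmid N,\end{cases} \]
where $r\in\Zh^\times$ is any element with $r\ell\equiv1\pmod N$.
\end{proposition}

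\begin{proof}
Let $T\to Y_{\GSp_{2g}}(U)$ be the pull-back of $[\ell]\colon\Am\to\Am$ along $P_N$. Since $\Tr_\ell({}_cz)={}_cz$, base change shows that $\Eis^g_N$ is the trace of ${}_cz|_T$.

The covering $T$ corresponds to the $U$-set $\{v\in(\Q/\Z)^{2g}:\ell v=\eps/N\}$. As $\GSp_{2g}(\Zh)$ is transitive on the vectors of any given order, the elements of order $N\ell$ in this set form the orbit of $\eps/N\ell$ under $U_1(N)$. By hypothesis this is a single $U$-orbit. Its stabiliser is $U\cap U_1(N\ell)$, so it contributes $\Tr_{\pi_\ell}(\Eis^g_{N\ell})$ to the trace. If $\ell\mid N$, the set has no other element. If $\ell\nmid N$, it has exactly one more, namely $r\eps/N$, which contributes $(rP_N)^*({}_cz)=\langle r\rangle^*\Eis^g_N$.
\end{proof}

\section{The $\GU(2,2)$-Shimura variety}\label{unitary}

\subsection{The groups}
From now on $g=2$ and $H=\GSp_4$. Thus $\omega(e_1,e_4)=\omega(e_2,e_3)=1$. Let $F$ be an imaginary quadratic field with ring of integers $\OO_F=\Z[\tau]$, and put $\delta=\tau-\bar\tau$. We extend $\omega$ \emph{bilinearly} to vectors with coefficients in $R\otimes\OO_F$. The group $G=\GU(2,2)$ is the similitude group of the skew-hermitian form $\omega(\bar v,v')$:
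\[ G(R)=\{x\in\GL_4(R\otimes\OO_F):\ \bar x^tJx=\nu(x)J\text{ with }\nu(x)\in R^\times\}. \]
The subgroup $H(R)$ consists of the elements with entries in $R$.

\subsection{The Shimura variety}\label{shimura}
The Shimura datum of $H$ induces one for $G$. For a neat open compact $V\subset G(\Af)$, the Shimura variety $Y_G(V)$ is a smooth fourfold over $\Q$. Since $F^\times$ is discrete in the finite ideles of $F$, the limit of the varieties of smaller level is again a $V$-torsor over $Y_G(V)$ (\cite[\S5]{milne}). For $u\in G(\Af)$, the embedding followed by right translation by $u$ gives a morphism
\[ \phi^u_V\colon Y_H(H(\Af)\cap uVu^{-1})\longrightarrow Y_G(V). \]
It is finite, because it lifts to a closed immersion into a finite \'etale covering of $Y_G(V)$ (\cite[Proposition 1.15]{deligne}). Its source is a threefold, so $(\phi^u_V)_*$ maps $H^3_{\et}(-,\Z_p(2))$ to $H^5_{\et}(-,\Z_p(3))$. The scalar matrix which defines $\langle r\rangle$ also acts on $Y_G(V)$, and its action commutes with $\phi_V^u$.

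\subsection{Isotropic pairs and symplectic bases}\label{pairs}
Let $\OO=\Z_p\otimes\OO_F$. Whatever the behaviour of $p$ in $F$, both $\{1,\tau\}$ and $\{1,\bar\tau\}$ are $\Z_p$-bases of $\OO$. We call $v_3,v_4\in\OO^4$ an \emph{isotropic pair} if $\omega(\bar v_i,v_j)=0$ for all $i,j\in\{3,4\}$. Let
\[ u_0=\begin{pmatrix}1&0&\bar\tau&0\\0&1&0&\tau\\0&0&1&0\\0&0&0&1\end{pmatrix}\in G(\Z_p),\qquad \begin{aligned} w_3&=u_0e_3=e_3+\bar\tau e_1,\\ w_4&=u_0e_4=e_4+\tau e_2.\end{aligned} \]
Then $w_3,w_4$ is an isotropic pair, and $\omega(w_3,w_4)=-\delta$.

\begin{lemma}\label{key}\leavevmode
\begin{enumerate}
\item The map $\rho\mapsto(\rho w_3,\rho w_4)$ is a $\Z_p$-linear isomorphism from the module $\Z_p^4$ of row vectors onto $\OO^2$.
\item If $v_3,v_4$ is an isotropic pair with $\omega(v_3,v_4)=-\delta$, there is a unique $h\in\Sp_4(\Z_p)$ such that $hw_3=v_3$ and $hw_4=v_4$. If $v_3\equiv w_3$ and $v_4\equiv w_4$ modulo $p^k$, then $h\equiv 1$ modulo $p^k$.
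\end{enumerate}
\end{lemma}

\begin{proof}
The map in (1) is $\rho\mapsto(\rho_3+\bar\tau\rho_1,\ \rho_4+\tau\rho_2)$, which is clearly bijective. Applying (1) to each row, we get a unique $h\in M_4(\Z_p)$ with $hw_j=v_j$, together with the congruence. This matrix sends $(w_3,w_4,\bar w_3,\bar w_4)$ to $(v_3,v_4,\bar v_3,\bar v_4)$. By hypothesis, the two quadruples have the same Gram matrix for $\omega$. The first is a basis of $\OO[1/p]^4$, because $\bar w_3-w_3=\delta e_1$ and $w_4-\bar w_4=\delta e_2$. Hence $h$ preserves $\omega$.
\end{proof}

\section{Trace compatible classes for $\GU(2,2)$}\label{classes}

\subsection{Perturbing the embedding}\label{perturb}
We recall the definitions of \cite[\S6.2]{cauchi}. Fix a finite set $\Sigma$ of primes with $p\notin\Sigma$, and a neat open subgroup $K=K_\Sigma\times\prod_{q\notin\Sigma}G(\Z_q)$ of $G(\Zh)$. Let $N>1$ and $M\geq 1$ have no prime factor in $\Sigma$, with $N$ prime to $c$. Throughout, $n=v_p(N)$ and $m=v_p(M)$.

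Let $V_{N,M}$ be the group of all $x\in K$ such that
\[ \eps x\equiv\eps \bmod N,\qquad x\equiv\diag(*,1,*,1) \bmod M,\qquad x_{ij}\equiv0 \bmod M^{j-i}\ \text{ for }i<j. \]
Let $V'_{N,M}\subset V_{N,M}$ be the subgroup where moreover $x_{ij}\equiv0 \bmod p^{(m+1)(j-i)}$ for $i<j$. It contains $V_{N,Mp}$. For $\eta_p=\diag(p^3,p^2,p,1)\in G(\Q_p)$, the $(i,j)$ entry of $\eta_p^{-1}x_p\eta_p$ is $p^{i-j}$ times that of $x_p$. Hence $\eta_p^{-1}V'_{N,M}\eta_p\subset V_{N,M}$, and we have finite \'etale maps
\[ \pr\colon Y_G(V_{N,Mp})\to Y_G(V'_{N,M}),\qquad \overline{\pr},\ \eta_p\colon Y_G(V'_{N,M})\to Y_G(V_{N,M}), \]
where $\pr$ and $\overline{\pr}$ are the projections. By definition,
\[ f_p=\eta_p\circ\pr,\qquad \mathcal U_p=\Tr_{\eta_p}\circ\,\overline{\pr}^{\,*}. \]

\begin{definition}
For $u\in G(\Af)$, put $L_{N,M}=H(\Af)\cap uV_{N,M}u^{-1}$. We say that $u$ is \emph{admissible} for $(N,M)$ if $L_{N,M}\subset U_1(N)$. In this case we set
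\[ \cZ_{N,M,u}=(\phi^u_{V_{N,M}})_*(\Eis^2_N)\in H^5_{\et}(Y_G(V_{N,M}),\Z_p(3)). \]
\end{definition}

Write $V_1(p^k)=\{x\in G(\Z_p):\eps x\equiv\eps\bmod p^k\}$. The matrix $u_0$ lies in $V_1(p^k)$ for every $k$. So the element which is $u_0$ at $p$ and $1$ elsewhere is admissible for all $(N,M)$, and Theorem \ref{thmB} is a special case of the following.

\begin{theorem}\label{main}
Let $u$ be admissible for $(N,M)$.
\begin{enumerate}
\item Suppose either that $u_p=u_0$ and $n\ge m$, or that $u_p\in V_1(p^{n+1})$ and $n\ge3m$. Then $u$ is admissible for $(Np,M)$, and
\[ \Tr_{\pi_p}(\cZ_{Np,M,u})=\begin{cases}\cZ_{N,M,u}&\text{if }p\mid N,\\ (1-\langle r\rangle^*)\,\cZ_{N,M,u}&\text{if }p\nmid NM,\end{cases} \]
where $\pi_p\colon Y_G(V_{Np,M})\to Y_G(V_{N,M})$ is the projection and $rp\equiv1\pmod N$.
\item Suppose that $u_p=u_0$ and $n>m\ge1$. Then
\[ \Tr_{f_p}(\cZ_{N,Mp,u})=\mathcal U_p\cdot\cZ_{N,M,u}. \]
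\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item In \cite{cauchi}, the first relation is stated for suitable $u$, and the elements exhibited as suitable for both levels have $u_p\in V_1(p^{n+1})$. The second alternative in (1) covers all of these, in both of the ranges $m=0$ and $n\geq 3m+3$ treated there.
\item The condition $n\ge m$ excludes no group of the tower, since for $n<m$ we have $V_{N,M}=V_{Np^{m-n},M}$.
\item Our $f_p$ and $\mathcal U_p$ are those of \cite[\S6.2]{cauchi}; the introduction of that paper labels them by $\eta_p^{-1}$. Its statements also describe $r$ as the inverse of $N$ modulo $\ell$. This is a misprint for the inverse of $\ell$ modulo $N$, which is what the proof in \cite[\S3.4]{cauchi} uses.
\end{enumerate}
\end{remark}

The theorem rests on the following local statement. Let $W\supset W'\supset W''$ be the components at $p$ of $V_{N,M}\supset V'_{N,M}\supset V_{N,Mp}$, and let $\Gamma=u_0^{-1}H(\Z_p)u_0$.

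\begin{proposition}\label{local}\leavevmode
\begin{enumerate}
\item If $m\ge1$, then $W=(\Gamma\cap W)\cdot W'$.
\item If $n>m$, then $\Gamma\cap W'=\Gamma\cap W''$.
\item If $n\ge1$, every row vector $\rho\in\eps+p^n\Z_p^4$ is the last row of some $h\in H(\Z_p)$ such that $h\equiv1\bmod p^n$ and $u_0^{-1}hu_0$ is lower triangular.
\end{enumerate}
\end{proposition}

We prove it in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{main}]
(1) In both cases $u_p$ belongs to $V_1(p^{n+1})$, and so normalises it. Therefore $L_{Np,M}=L_{N,M}\cap U_1(Np)$, and $u$ is admissible for $(Np,M)$.

We claim that $U_1(N)=U_1(Np)\cdot L_{N,M}$, which is a statement about components at $p$. If $n=0$, then $m=0$ and the component of $L_{N,M}$ is all of $H(\Z_p)$. If $n\ge1$, we need every $\rho\in\eps+p^n\Z_p^4$ to be the last row of an element of that component. Take $h$ as in Proposition \ref{local}(3). Then $u_p^{-1}hu_p\equiv1\bmod p^n$. This matrix lies in $W$: in the first case because it is lower triangular and $n\ge m$, and in the second because $n\ge3m$. This proves the claim.

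So Proposition \ref{distribution} applies with $U=L_{N,M}$ and $\ell=p$. Pushing its conclusion forward along $\phi^u_{V_{N,M}}$ gives (1).

(2) Write $V=V_{N,M}$, $V'=V'_{N,M}$, $L=L_{N,M}$ and $L'=L_{N,Mp}$. By Proposition \ref{local}(2), we have $L'=H(\Af)\cap uV'u^{-1}$. Hence $\phi^u_{V'}=\pr\circ\phi^u_{V_{N,Mp}}$, and there is a commutative square
\[ \xymatrix@C=4em{ Y_H(L')\ar[r]^{\phi^u_{V'}}\ar[d] & Y_G(V')\ar[d]^{\overline{\pr}}\\ Y_H(L)\ar[r]^{\phi^u_V} & Y_G(V).} \]
The vertical maps are finite \'etale, and the induced map between their geometric fibres is
\[ L/L'\longrightarrow V/V',\qquad h\longmapsto u^{-1}hu. \]
It is injective by the description of $L'$, and surjective by Proposition \ref{local}(1). So the square is Cartesian. The class $\Eis^2_N$ of level $L'$ is the pull-back of the one of level $L$, so base change gives
\[ \Tr_{\pr}(\cZ_{N,Mp,u})=(\phi^u_{V'})_*(\Eis^2_N)=\overline{\pr}^{\,*}(\cZ_{N,M,u}). \]
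Applying $\Tr_{\eta_p}$ gives (2).
\end{proof}

\subsection{Final remarks}
We never used that the prime at which the level varies is the prime of the coefficients. Theorem \ref{main} therefore holds, with the same proof, for the tower at any prime $\ell\notin\Sigma$ not dividing $c$.

Parts (1) and (2) of Proposition \ref{local} are the counterparts of the two assertions of \cite[Lemma 4.4.1]{loeffler}, which are deduced there from the hypotheses on the open orbit and on its stabiliser. The open orbit is also the geometric reason behind our argument. What makes it shorter is that Lemma \ref{key} gives an explicit section of the orbit map. After one rescaling, this section is $\Z_p$-linear and is computed row by row, so it automatically respects both the congruence modulo $p^m$ and the congruence on the last row modulo $p^n$.

\appendix
\section{Proof of Proposition \ref{local}}\label{app}

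We use twice that an element $b\in G(\Z_p)$ which preserves $\OO e_4$ and $\OO e_3+\OO e_4$ is lower triangular. Indeed, it also preserves the orthogonal complement of $e_4$, which is spanned by $e_2,e_3,e_4$.

\begin{proof}[Proof of (1)]
Let $x\in W$. The vectors $v_3=u_0xe_3$ and $v_4=u_0xe_4$ form an isotropic pair, since $u_0x\in G(\Z_p)$. As $x\equiv\diag(*,1,*,1)\bmod p^m$, the entry $x_{33}$ is a unit and
\[ v_3\equiv x_{33}w_3,\qquad v_4\equiv w_4\pmod{p^m}. \]
Write $v_4=y+\tau y'$ with $y,y'\in\Z_p^4$, so that $y'\equiv e_2\bmod p^m$. Then $\lambda=\omega(y',v_3)$ is congruent to $x_{33}$ modulo $p^m$, hence is a unit, and
\[ \omega(v_3,v_4)=\omega(v_3,v_4-\bar v_4)=\omega(v_3,\delta y')=-\delta\lambda. \]
By Lemma \ref{key}(2), there is $h\in\Sp_4(\Z_p)$ with
\[ hw_3=\lambda^{-1}v_3,\qquad hw_4=v_4,\qquad h\equiv1\bmod p^m. \]
Moreover, $(\eps hw_3,\eps hw_4)=(\lambda^{-1}x_{43},x_{44})$ is congruent to $(0,1)=(\eps w_3,\eps w_4)$ modulo $p^n$. So $\eps h\equiv\eps\bmod p^n$, by Lemma \ref{key}(1).

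Put $\gamma=u_0^{-1}hu_0\in\Gamma$ and $b=\gamma^{-1}x$. Then $be_3=\lambda e_3$ and $be_4=e_4$, so $b$ is lower triangular. Also $b\equiv x\bmod p^m$ and $b\in V_1(p^n)$. Thus $b\in W'$. Consequently $\gamma=xb^{-1}$ lies in $\Gamma\cap W$, and $x=\gamma b$ is the required factorisation.
\end{proof}

\begin{proof}[Proof of (2)]
Let $x=u_0^{-1}hu_0\in\Gamma\cap W'$. We work modulo $p^{m+1}$, and must show that $x\equiv\diag(*,1,*,1)$. Modulo $p^{m+1}$ the matrix $x$ is lower triangular, with last row $\eps$ because $n>m$. Hence $xe_4\equiv e_4$ and $xe_3\equiv x_{33}e_3$. Applying $xJ\bar x^t=\nu(x)J$ to $e_4$ gives $xe_1\equiv\nu(x)e_1$. Finally, $xe_4\equiv e_4$ means that
\[ he_4+\tau\,he_2\equiv e_4+\tau e_2. \]
As $h$ has entries in $\Z_p$, this forces $he_2\equiv e_2$. Since $u_0e_2=e_2$, we get $xe_2\equiv e_2$.
\end{proof}

\begin{proof}[Proof of (3)]
Put $\alpha=\rho w_3$ and $\beta=\rho w_4$, so that $\alpha\equiv0$ and $\beta\equiv1$ modulo $p^n$. By Lemma \ref{key}(2), there is $h\in\Sp_4(\Z_p)$ with
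\[ hw_3=\beta^{-1}w_3+\alpha w_4,\qquad hw_4=\beta w_4,\qquad h\equiv1\bmod p^n. \]
The matrix $u_0^{-1}hu_0$ preserves $\OO e_4$ and $\OO e_3+\OO e_4$, so it is lower triangular. Since $(\eps hw_3,\eps hw_4)=(\alpha,\beta)$, Lemma \ref{key}(1) gives $\eps h=\rho$.
\end{proof}

\begin{thebibliography}{KLZ17}

\bibitem[Cau17]{cauchi}
A.~Cauchi, \emph{Norm-compatible systems of cohomology classes for $\GU(2,2)$}, arXiv:1711.10571.

\bibitem[Del71]{deligne}
P.~Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, Exp.~389, Lecture Notes in Math.~244, Springer, 1971.

\bibitem[Eke90]{ekedahl}
T.~Ekedahl, \emph{On the adic formalism}, The Grothendieck Festschrift, Vol.~II, Progr.\ Math.~87, Birkh\"auser, 1990.

\bibitem[Fal05]{faltings}
G.~Faltings, \emph{Arithmetic Eisenstein classes on the Siegel space: some computations}, Number fields and function fields---two parallel worlds, Progr.\ Math.~239, Birkh\"auser, 2005.

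\bibitem[Jan88]{jannsen}
U.~Jannsen, \emph{Continuous \'etale cohomology}, Math.\ Ann.\ \textbf{280} (1988), 207--245.

\bibitem[Kat04]{kato}
K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[KLZ17]{KLZ}
G.~Kings, D.~Loeffler and S.~L.~Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb.\ J.\ Math.\ \textbf{5} (2017), 1--122.

\bibitem[Loe21]{loeffler}
D.~Loeffler, \emph{Spherical varieties and norm relations in Iwasawa theory}, J.\ Th\'eor.\ Nombres Bordeaux \textbf{33} (2021), 1021--1043; arXiv:1909.09997.

\bibitem[Mil05]{milne}
J.~S.~Milne, \emph{Introduction to Shimura varieties}, Harmonic analysis, the trace formula, and Shimura varieties, Clay Math.\ Proc.~4, Amer.\ Math.\ Soc., 2005.

\bibitem[PS14]{PS}
A.~Pollack and S.~Shah, \emph{On the Rankin--Selberg integral of Kohnen and Skoruppa}, arXiv:1410.7870.

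\bibitem[Sch98]{scholl}
A.~J.~Scholl, \emph{An introduction to Kato's Euler systems}, Galois representations in arithmetic algebraic geometry, London Math.\ Soc.\ Lecture Note Ser.~254, Cambridge Univ.\ Press, 1998.

\bibitem[Sha23]{shah}
S.~W.~A.~Shah, \emph{On distribution relations of polylogarithmic Eisenstein classes}, arXiv:2309.10938.

\end{thebibliography}

\end{document}
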